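# A short proof that NS-, IN- and IT-pairs coincide for graph maps of zero entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liang and Oprocha proved that, for a graph map of zero topological entropy, the NS-pairs, the non-diagonal IN-pairs and the non-diagonal IT-pairs coincide, and that such pairs exist exactly when the map is Li–Yorke chaotic. We give a short proof of both statements from textbook facts. It uses neither the classification of ω-limit sets of graph maps nor the corresponding theorems for interval maps.

## 1. Introduction

Let $G$ be a compact connected topological graph and $f\colon G\to G$ a continuous map. An *image* of a set $A$ is any of the sets $f^s(A)$, $s\ge0$, and $\operatorname{Orb}(A)$ is their union. We write $\omega(z)$ for the ω-limit set of $z$, and $\omega(f)=\bigcup_z\omega(z)$.

A *subgraph* is a nondegenerate subcontinuum of $G$. A subgraph $J$ is *periodic of period $m$* if $J,f(J),\dots,f^{m-1}(J)$ are pairwise disjoint and $f^m(J)=J$. Then $\operatorname{Orb}(J)$ is a *cycle* of period $m$. Distinct points $x,y$ form an *NS-pair* if $x,y\in\omega(f)$ and there are periodic subgraphs $J_1\supset J_2\supset\cdots$, all containing $x$ and $y$, whose periods tend to infinity.

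A set $T$ of nonnegative integers is an *independence set* for $(U,V)$ if $\bigcap_{t\in F}f^{-t}(W_t)\ne\emptyset$ for every finite $F\subset T$ and every *pattern* $(W_t)\in\{U,V\}^F$. Following Kerr and Li [5], $(x,y)$ is an *IN-pair* if every pair of neighbourhoods of $x$ and $y$ has arbitrarily large finite independence sets. It is an *IT-pair* if every such pair has an infinite independence set.

A pair $(u,v)$ is *scrambled* if
$$0=\liminf_n d(f^nu,f^nv)<\limsup_n d(f^nu,f^nv).$$
The map is *Li–Yorke chaotic* if there is an uncountable set in which any two distinct points form a scrambled pair.

**Theorem** (Li–Liang–Oprocha [8, Theorems 1.1 and 1.3]). *Let $f$ be a graph map of zero topological entropy.*

- **(a)** *For $x\ne y$, the pair $(x,y)$ is an NS-pair if and only if it is an IN-pair, if and only if it is an IT-pair.*
- **(b)** *The map $f$ is Li–Yorke chaotic if and only if it has an NS-pair.*

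### Previous work

On the interval, (b) is due to Smítal [14] and (a) to Li [7]. On the circle, they are due to Kuchta [6] and Yang [15], respectively. For graph maps, Ruette and Snoha [13] showed that one scrambled pair implies Li–Yorke chaos. Li, Oprocha, Yang and Zeng [9] showed that nullness, tameness and the absence of scrambled pairs are equivalent, and asked whether IN-pairs and IT-pairs coincide in zero entropy.

The only proof of the full theorem that I know is the one in [8]. It develops a theory of maximal solenoidal ω-limit sets and reduces to the interval theorems of [7, 14]. It also relies on:

- Blokh's classification of ω-limit sets [1] and his theorem on transitive graph maps;
- Sharkovsky's theorem on unions of ω-limit sets, and the Mai–Shao theorem that the space of ω-limit sets is closed [11];
- the results of [9] and the proof of the main theorem of [13];
- a factor map from [10], together with details of its construction.

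### What is new

The contribution is the proof, which uses none of these results. It has two parts.

Proposition 1 constructs an infinite independence set and an uncountable scrambled set at the same time. It rests on one observation: two intervals that both meet the leftmost piece of a cycle, and each meet two other pieces, both contain the second piece. It needs no entropy assumption.

Proposition 2 replaces the structure theory. One horseshoe argument gives arcs all of whose images are small. Unless there are cycles of unbounded period, these arcs force $f$ to preserve the distance defined by an invariant measure. The proposition applies to a class of sets that covers both scrambled pairs and IN-pairs.

Several ideas are borrowed. Proposition 2 is a version of Blokh's solenoidal/circumferential alternative, and its use of a least cycle follows [1, 13]. Step 2 adapts the familiar proof that sensitive interval maps have positive entropy; see [12]. The second half of Step 3 is modelled on the analysis of inaccessible points of mixing maps [4, 12]. Step 4 combines the classical use of an invariant measure as arc length on the circle with the argument that transitive non-sensitive systems are uniformly rigid [3]. Producing chaos from successive coverings of periodic intervals goes back to [14, 2]. The treatment of scrambled pairs in Step 5 and Section 5 follows [13, 8].

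## 2. Elementary facts

From general dynamics we use the existence of invariant probability measures, Poincaré recurrence, the equality $f(\omega(z))=\omega(z)$, and the fact that a finite ω-limit set is a periodic orbit. We also use the horseshoe criterion: if $A_0,A_1$ are disjoint nonempty compact sets and $f^s(A_i)\supset A_0\cup A_1$ for $i=0,1$, then $f$ has positive entropy. Indeed, $f^s$ then realizes all $2^n$ itineraries of length $n$.

None of the notions above depends on the compatible metric, so we give $G$ a path metric $d$. Boundaries are taken in $G$. A *segment* is an arc contained in an edge. By its *interior* we mean the segment without its endpoints, which is open in $G$.

**(G1)** *There is an integer $b=b(G)\ge1$ such that each connected subset of $G$ has at most $b$ boundary points.* Indeed, a connected set meets each edge in at most two intervals. Consequently, a connected set that meets $b+1$ disjoint connected sets contains one of them.

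**(G2)** *A set with $N$ boundary points has $O(N+1)$ components.* To see this, cut $G$ at those points and at the vertices. Together with (G1), this shows that having finitely many components is preserved by finite intersections.

**(G3)** *For each $\delta>0$, families of disjoint connected sets of diameter at least $\delta$ have bounded size.* Each such set meets a fixed finite set that cuts $G$ into pieces of diameter less than $\delta$.

**(G4)** *If $X$ is a cycle and $x\in X$ has an infinite orbit, then some iterate $f^r$ maps a neighbourhood of $x$ in $G$ into one component of $X$.* It suffices to choose $f^r(x)$ outside the finite set $\partial X$.

## 3. Nested cycles produce independence

Call a point *revisited* if, for each neighbourhood $U$ of it and each $N$, some orbit visits $U$ at least $N$ times. Points of $\omega(f)$ are revisited, and so are both points of an IN-pair.

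**Proposition 1.** *Let $f$ be any graph map. Let $J_1\supset J_2\supset\cdots$ be periodic subgraphs with periods $m_n\to\infty$, and let $x\neq y$ be revisited points of $\bigcap_nJ_n$. Then $(x,y)$ is both an IT-pair and an NS-pair, and $f$ is Li–Yorke chaotic.*

*Proof.* Put $X_n=\operatorname{Orb}(J_n)$. For $l\ge n$, each component of $X_n$ contains $m_l/m_n$ components of $X_l$. The orbits of $x$ and $y$ are infinite, since they meet all components of every $X_n$. After discarding the first few $J_n$, we may assume that some component $L$ of $X_1$ contains no vertex. We identify $L$ with a real interval.

*Claim. For each $n$ and all neighbourhoods $U$ of $x$ and $V$ of $y$, there are $l>n$ and $s\ge1$ with*
$$J_l\subset f^s(U\cap J_n)\cap f^s(V\cap J_n).$$

Using (G4), shrink $U$ so that $f^r(U)\subset X_n$ for some $r$, and so that $A=U\cap X_n$ is a connected subset of $J_n$. If an orbit visits $U$ at $r+2$ different times, the last two of these visits are in $A$. Hence $A\cap f^t(A)\ne\emptyset$ for some $t\ge1$, and
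$$C=A\cup f^t(A)\cup\dots\cup f^{bt}(A)$$
is connected.

Choose $k$ with $m_k>bt$. The $b+1$ sets $f^{jt}(J_k)$, $0\le j\le b$, are disjoint and meet $C$, so $C$ contains one of them by (G1). For all large $l$, therefore, $C$ contains more than $2(b+1)$ components of $X_l$. Thus some image of $A$ meets at least three components of $X_l$, and so does every later image. After shrinking $V$, the same holds for the connected set $B=V\cap J_n$. Fix $l>n$ that works for both.

Choose a large $s$ for which $f^s(J_l)$ is the leftmost component of $X_l$ in $L$. The intervals $f^s(A),f^s(B)\subset L$ both meet this component, and each meets at least two others. So both contain the second component from the left. A further iterate maps that component onto $J_l$. This proves the claim.

Apply the claim repeatedly to the closed balls $U_k,V_k$ of radius $1/k$ about $x,y$. We obtain $n_1<n_2<\cdots$ and $0=t_1<t_2<\cdots$ such that $f^{t_{k+1}-t_k}$ maps each of $U_k\cap J_{n_k}$ and $V_k\cap J_{n_k}$ over $J_{n_{k+1}}$. By compactness, for every $\sigma\in\{x,y\}^{\mathbb N}$ there is a point $z_\sigma$ with
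$$f^{t_k}(z_\sigma)\in J_{n_k}\quad\text{and}\quad d(f^{t_k}z_\sigma,\sigma_k)\le 1/k\qquad\text{for all }k.$$

For any neighbourhoods of $x$ and $y$, a tail of $(t_k)$ is an independence set. So $(x,y)$ is an IT-pair. An alternating $\sigma$ gives $x,y\in\omega(z_\sigma)$, so $(x,y)$ is an NS-pair.

Any two points $z_\sigma,z_\tau$ travel together through all components of $X_{n_k}$ from time $t_k$ on. By (G3), $\liminf_j d(f^jz_\sigma,f^jz_\tau)=0$. If $\sigma$ and $\tau$ differ infinitely often, the upper limit is at least $d(x,y)$. Choosing one $\sigma$ from each class of eventually equal sequences gives an uncountable scrambled set. ∎

## 4. A dichotomy in zero entropy

Call a compact set $Z$ with $f(Z)=Z$ a *return set* if, for all open sets $U,V\subset G$ meeting $Z$, some orbit visits $U$, later $V$, and later $U$ again. This orbit need not lie in $Z$. Every ω-limit set is a return set.

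**Proposition 2.** *Let $f$ have zero entropy, and let $Z$ be an infinite return set. Then one of the following holds.*

- **(S)** *There are cycles $X_1\supset X_2\supset\cdots\supset Z$ whose periods tend to infinity.*
- **(R)** *There is a cycle $X\supset Z$ such that $f|_X$ has no periodic point, no scrambled pair and no non-diagonal IN-pair.*

*Proof.* **Step 1: either (S) holds or there is a least cycle containing $Z$.**

Let $\mathcal C$ be the family of compact sets $Y\supset Z$ that satisfy $f(Y)\subset Y$ and have finitely many components, each meeting $Z$. It contains $G$.

If $Y\in\mathcal C$, then $\partial Y$ is finite, so some component has a point of $Z$ in its interior. The return property gives orbits from this component to each component and back. Hence $f$ permutes the components cyclically. It follows that $\bigcap_jf^j(Y)$ is a cycle that contains $Z$ and has as many components as $Y$.

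For $Y,Y'\in\mathcal C$, the components of $Y\cap Y'$ that meet $Z$ form a member of $\mathcal C$. So $\mathcal C$ is directed downwards. Passing to a smaller member cannot decrease the number of components. If these numbers are unbounded, we obtain (S).

Otherwise, choose $Y$ with the largest number of components. Every member contained in $Y$ has exactly one component in each component of $Y$. A directed intersection of continua is a continuum, so $X=\bigcap\mathcal C$ belongs to $\mathcal C$. Being the least member, $X$ is a cycle. We prove (R) for $X$, and from now on all images and preimages are taken in $X$.

**Step 2: arcs whose images stay small.** This is the only use of zero entropy.

> Let $\mathcal I$ be a finite nonempty family of segments in $X$, each with at least two points of $Z$ in its interior. Then there is a segment $A\subset X$ such that no image of $A$ contains a member of $\mathcal I$, the set $X\setminus\operatorname{Orb}(A)$ is finite, and $A\cap f^t(A)\neq\emptyset$ for some $t\geq1$.

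In each $I\in\mathcal I$ choose two disjoint segments, each with a point of $Z$ in its interior. Suppose that every chosen segment has an image containing a member of $\mathcal I$. Write $I\to I'$ if an image of $I$ contains $I'$. This relation on $\mathcal I$ is reflexive and transitive, so by finiteness there is an $I$ for which $I\to I'$ always implies $I'\to I$.

The two segments $A_0,A_1$ chosen in this $I$ then satisfy $f^{s_i}(A_i)\supset I$ for some $s_0,s_1\ge1$. Hence $f^{s_0s_1}(A_i)\supset I\supset A_0\cup A_1$ for $i=0,1$, contradicting zero entropy.

So some chosen segment $A$ has no image containing a member of $\mathcal I$. By the return property, $Z\subset\overline{\operatorname{Orb}(A)}$ and $A\cap f^t(A)\ne\emptyset$ for some $t\ge1$. The set $\operatorname{Orb}(A)$ is the union of the $t$ connected sets $\bigcup_jf^{i+jt}(A)$, $0\le i<t$, each of which meets $Z$. Its closure thus belongs to $\mathcal C$, and so equals $X$. By (G1), $X\setminus\operatorname{Orb}(A)$ is finite.

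**Step 3: $Z$ contains no periodic point.**

Suppose that $P\subset Z$ is a periodic orbit. We first show that $X$ contains only finitely many eventually periodic points.

Since $Z$ is infinite, there is a segment $I\subset X\setminus P$ divided into five consecutive segments $I_1,\dots,I_5$, each with at least two points of $Z$ in its interior. Take $A$ from Step 2 for these five segments. As $X\setminus\operatorname{Orb}(A)$ is finite, it suffices to show that no image $A'$ of $A$ contains a periodic point.

Suppose that $q\in A'$ has period $p$. Since $f(X)=X$, the set $\operatorname{Orb}(A')$ is dense in $X$. So some image of $A'$ meets $I_3$. This image contains neither $I_2$ nor $I_4$, so it lies in $I_2\cup I_3\cup I_4$. That union therefore contains a point $q'$ of the orbit of $q$.

By density again, some $f^s(A')$ contains a point $w$ so close to $P$ that $w,f(w),\dots,f^{p-1}(w)$ all avoid $I$. One of the sets $f^{s+j}(A')$, $0\le j<p$, contains $q'$. It also contains a point outside $I$, so it contains $I_1$ or $I_5$. This contradicts the choice of $A$ and proves the finiteness assertion.

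It follows that $f^{-1}(P)=P$ in $X$. Otherwise, since $f(X)=X$, a point of $f^{-1}(P)\setminus P$ would have an infinite backward orbit of eventually periodic points. By compactness, a sequence in $X$ tends to $P$ if and only if its image under $f$ does.

A small neighbourhood of $P$ in $X$, with $P$ removed, consists of finitely many disjoint intervals, each parametrized by distance to $P$. Call them *branches*. By connectedness, $f$ sends the part of each branch near $P$ into a single branch. The induced map on branches is onto, because $f(X)=X$ and preimages of points near $P$ are near $P$. So some iterate $g=f^k$ induces the identity on branches.

By the return property, there are orbits that start in $I$, pass arbitrarily close to $P$, and return to $I$. Round the times up to multiples of $k$. We obtain $g$-orbit pieces $u_0,\dots,u_l$ in $X\setminus P$ that pass arbitrarily close to $P$, while $u_0$ and $u_l$ lie in the fixed compact set $\bigcup_{i<k}f^i(I)\subset X\setminus P$.

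Let $u_j$ be a point of such a piece nearest to $P$. If it is close enough to $P$, then $0<j<l$, and $u_{j-1},u_j,u_{j+1}$ lie near $P$ on one branch. In the coordinate of that branch,
$$g(u_{j-1})\le u_{j-1}\qquad\text{and}\qquad g(u_j)\ge u_j .$$
Since $g$ maps $[u_j,u_{j-1}]$ into the same branch, it has a fixed point there. Thus periodic points of $X\setminus P$ accumulate on $P$, contradicting the finiteness assertion.

**Step 4: an invariant pseudometric.**

Let $\mu$ be an invariant Borel probability measure carried by $Z$. An atom would be periodic by Poincaré recurrence, so $\mu$ has no atoms. Invariance gives $\mu(f(C))\ge\mu(C)$ for every compact $C\subset X$.

For $u,v\in X$, let $\rho(u,v)$ be the least measure of an arc in $X$ from $u$ to $v$. There are only finitely many such arcs. We allow degenerate arcs, and put $\rho(u,v)=1$ if $u,v$ lie in different components. Then $\rho\le1$ is a continuous pseudometric on $X$.

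For an arc or point $C\subset X$ and $0\le r<1$,
$$\mu\{w\in X:\rho(w,C)\le r\}\le\mu(C)+O(r),\tag{1}$$
with a constant independent of $r$. Indeed, up to a finite set, $X\setminus C$ is a finite union of open intervals inside edges. In each of them, the set in (1) lies in two end pieces of measure at most $r$.

Given $0<\varepsilon<1/2$, cut $X$ into finitely many segments of measure at most $\varepsilon/b$. Let $\mathcal I$ consist of those of positive measure, and take $A$ and $t$ from Step 2. If an image of $A$ meets the interior of a member of $\mathcal I$, it has a boundary point there. So by (G1), every image of $A$ has measure at most $\varepsilon$.

If $w\in f^s(A)$, then both $w$ and $f^t(w)$ lie in the continuum $f^s(A)\cup f^{s+t}(A)$. Since $\operatorname{Orb}(A)$ is dense, we get
$$\rho(w,f^tw)\le2\varepsilon\qquad\text{for all }w\in X.\tag{2}$$

For any arc $C\subset X$ from $u$ to $v$, (1) and (2) give
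$$\rho(fu,fv)\le\mu(f(C))\le\mu(f^t(C))\le\mu(C)+O(\varepsilon).$$
Letting $\varepsilon\to0$ shows that $f$ does not increase $\rho$. Then (2) gives
$$\rho(u,v)-4\varepsilon\le\rho(f^tu,f^tv)\le\rho(fu,fv).$$
Therefore $f$ preserves $\rho$.

Call the classes of the relation $\rho=0$ *fibres*. They are continua, and they have measure zero by (1). The map $f$ sends fibres into fibres, and distinct fibres into distinct fibres.

Moreover, *the images of a fibre are pairwise disjoint*. Otherwise $\rho(u,f^ku)=0$ for some $u$ and some $k\ge1$. The continuous function $\varphi(w)=\min_{0\le i<k}\rho(w,f^iu)$ is then $f$-invariant. It varies by at most $\varepsilon$ on $A$, hence by at most $\varepsilon$ on $\overline{\operatorname{Orb}(A)}=X$. As $\varepsilon$ is arbitrary, $\varphi\equiv0$. So $X$ is a finite union of fibres, contradicting $\mu(X)=1$.

**Step 5: proof of (R).**

Since the images of a fibre are disjoint, $X$ contains no periodic point.

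If $u,v\in X$ and $\liminf d(f^nu,f^nv)=0$, then $\rho(u,v)=0$ by continuity and invariance of $\rho$. By (G3), the diameters of the images of their common fibre tend to zero. So $(u,v)$ is not scrambled.

Finally, let $U,V$ be disjoint connected neighbourhoods in $G$ of two distinct points of $X$. Let $T$ be an independence set of size $n$ for $(U,V)$ under $f|_X$. We count the patterns on $T$, using the fact that a connected set meeting both $U$ and $V$ meets $\partial U$, which has at most $b$ points.

Call a fibre $K$ *special* if $f^s(K)$ meets $\partial U$ for some $s\in T$. There are at most $bn$ special fibres, because distinct fibres map into distinct fibres. Each realizes at most $2^b$ patterns, because at most $b$ of its images meet $\partial U$.

By (G1) and (G2), the complement in $X$ of the special fibres has $O(n)$ components. Each realizes at most one pattern, since its images at the times in $T$ miss $\partial U$. Hence $2^n\le 2^b bn+O(n)$, with a constant independent of $T$. This bounds $n$, so $f|_X$ has no non-diagonal IN-pair. ∎

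## 5. Proof of the theorem

To apply Proposition 2 to an IN-pair we need a compactness argument.

**Lemma 3.** *If $(x,y)$ is an IN-pair and $x\ne y$, then some infinite return set contains $x$ and $y$.*

*Proof.* We may assume that $x$ is fixed or non-periodic. Indeed, if $x$ has period $k$, then $(x,y)$ is an IN-pair for $f^k$: restrict independence sets to one residue class modulo $k$ and shift. And if $Z$ is a return set for $f^k$, then $\bigcup_{i<k}f^i(Z)$ is one for $f$.

Fix $n$. By independence, there are orbits containing arbitrarily many successive blocks, each of which starts within $1/n$ of $x$, passes within $1/n$ of $y$, and ends within $1/n$ of $x$. Regard the blocks as finite subsets of $G$. The space of nonempty compact subsets of $G$ is compact in the Hausdorff metric. So some orbit contains three such blocks within $1/n$ of each other. Along a subsequence of $n$, the three blocks converge to one compact set $Z$, which contains $x$ and $y$.

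Every point of a block except the last has its successor in the block, and every point except the first has its predecessor there. Both ends tend to $x$, so $f(Z)=Z$. If open sets $U,V$ meet $Z$, then eventually the first block meets $U$, the second meets $V$, and the third meets $U$. Thus $Z$ is a return set.

If $Z$ were finite, $f$ would permute it, so $x$ would be periodic and hence fixed. Let $B_r$ be the open ball about $x$ of radius $r<d(x,y)$. For large $n$, the first point of a block outside $B_r$ lies in $f(\overline{B_r})\setminus B_r$. So $Z$ meets this compact set. Letting $r\to0$ shows that $x$ is not isolated in $Z$, a contradiction. ∎

Now let $f$ have zero entropy.

**An NS-pair is an IT-pair and forces Li–Yorke chaos.** This is Proposition 1, since points of $\omega(f)$ are revisited.

**An IT-pair is an IN-pair.** This is immediate from the definitions.

**A non-diagonal IN-pair $(x,y)$ is an NS-pair.** Take $Z$ from Lemma 3 and apply Proposition 2. In either alternative, every point of $Z$ has an infinite orbit.

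Let $X$ be any cycle containing $Z$. We show that $(x,y)$ is an IN-pair for $f|_X$. By (G4), there is an $r$ with $f^r(U)\subset X$ for every small neighbourhood $U$ of $x$. Let $V$ be a neighbourhood of $y$, and let $t_0<\dots<t_N$ be an independence set for $(U,V)$. Prescribing $U$ at time $t_0$ puts the orbit in $X$ from time $t_0+r$ on. So $\{t_i-t_0-r:r<i\le N\}$ is an independence set under $f|_X$, as required.

This excludes (R), so (S) holds. It also shows that $x$ and $y$ lie in the same component $J_n$ of each $X_n$. Otherwise, for small $U$ and $V$, the patterns $(U,U)$ and $(U,V)$ would make one image of a component of $X_n$ meet two components. The subgraphs $J_n$ are nested, their periods tend to infinity, and $x,y$ are revisited. By Proposition 1, $(x,y)$ is an NS-pair.

**A scrambled pair $(u,v)$ yields an NS-pair.** The ω-limit set of $(u,v)$ under $f\times f$ contains a diagonal point $(w,w)$ and a non-diagonal point $(x,y)$. It is therefore not a periodic orbit, so it is infinite. It lies in $\omega(u)\times\omega(v)$, so we may assume that $Z=\omega(u)$ is infinite. Apply Proposition 2 to $Z$. In either alternative, $w\in Z$ has an infinite orbit.

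Let $X$ be any cycle containing $Z$. By (G4) applied to $w$, the points $f^j(u)$ and $f^j(v)$ lie in a common component of $X$ for some $j$, and hence for all larger $j$. Thus $f|_X$ has a scrambled pair, and $x,y$ lie in one component of $X$.

This excludes (R), so (S) holds, and the components of the cycles $X_n$ that contain $x$ and $y$ are nested. Since $x\in\omega(u)$ and $y\in\omega(v)$, the pair $(x,y)$ is an NS-pair. In particular, Li–Yorke chaos implies the existence of an NS-pair. This proves (a) and (b). ∎
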